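\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dvec}{\boldsymbol{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Sampling connected graphs\\ with a given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The switch Markov chain is now known to sample graphs with any given degree
sequence in polynomial time. Many applications require the sample to be
connected. Connected graphs can form an exponentially small part of the state
space, so rejection sampling does not meet this requirement.

We give a polynomial-time algorithm which samples connected graphs almost
uniformly for every degree sequence with average degree at least $2+\eps$,
where $\eps>0$ is any constant. No condition is placed on the maximum degree or
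on the number of leaves. We also obtain a fully polynomial randomised
approximation scheme for the number of these graphs.

For arbitrary degree sequences on $n$ vertices we solve both problems in time
$n^{O(\log n)}$. This second algorithm is polynomial when the number of edges is
$n+O(\log^2 n)$.
\end{abstract}

\section{Introduction}\label{s:intro}

Random graphs with prescribed degrees are a standard null model for networks.
They are usually generated by the switch chain, which repeatedly exchanges the
endvertices of two edges. Greenhill and Sfragara~\cite{GS} proved that this
chain mixes rapidly when the maximum degree is at most one third of the square
root of the degree sum. A recent preprint~\cite{OAIswitch} removes all
restrictions on the degrees.

A model of a communication or transport network must also be connected, and
these results do not address that constraint. For instance, suppose that half
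of the vertices have degree 1 and half have degree 4. Then only an
exponentially small fraction of the graphs avoid an edge between two leaves.
Methods for generating connected graphs with given degrees have been in use for
over twenty years~\cite{GMZ,VL}, but to our knowledge none has a subexponential
guarantee for general degree sequences. We provide such guarantees here.

Let $\dvec=(d_1,\ldots,d_n)$ be a sequence of positive integers. A
\emph{realisation} of $\dvec$ is a simple graph on $\{1,\ldots,n\}$ with these
degrees. It has $m=\frac12\sum_v d_v$ edges, and we call $s=m-n$ the
\emph{surplus}. Let $N(\dvec)$ be the number of connected realisations. It is
well known that $N(\dvec)>0$ exactly when $\dvec$ has a realisation and
$s\geq-1$, and we assume this throughout.

An algorithm \emph{samples with accuracy $\xi$} if its output is within total
variation distance $\xi$ of a uniformly random connected realisation. It
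\emph{counts with accuracy $\xi$} if, with probability at least $3/4$, its
output lies between $(1-\xi)N(\dvec)$ and $(1+\xi)N(\dvec)$.

\begin{theorem}\label{main}
Fix $\eps>0$. For all degree sequences with $m\geq(1+\eps)n$, there are
randomised algorithms which sample and count connected realisations with
accuracy $\xi$ in time polynomial in $n$ and $1/\xi$.
\end{theorem}

The hypothesis concerns only the average degree. For example, it allows:
\begin{itemize}
\item power-law sequences with any exponent and average degree at least
$2+2\eps$;
\item sequences in which almost every vertex is a leaf;
\item sequences with vertices adjacent to nearly all others.
\end{itemize}
For the remaining sequences, whose connected realisations are close to trees,
we prove the following.

\begin{theorem}\label{main-all}
For all degree sequences, there are randomised algorithms which sample and
count connected realisations with accuracy $\xi$ in time
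\[
 (n/\xi)^{O(1)}\,\exp\bigl(O(\min\{\sqrt{s+1},\,\log^2 n\})\bigr).
\]
\end{theorem}

We do not obtain polynomial time when $s$ lies strictly between the orders
$\log^2 n$ and $n$. Nor do we bound the mixing time of the switch chain
restricted to connected graphs: our algorithms use other Markov chains.

The idea behind Theorem~\ref{main} is as follows. By deleting leaves one at a
time, it is enough to estimate $N(\dvec)$ within a polynomial factor. We set
aside a set $H$ of vertices which rarely lie in tree components, and treat the
edges meeting $H$ exactly, since no asymptotic formula is available for them.
The other vertices have degree $O(\log n)$. We show that the effect of
connectivity is captured by giving weight $1-\beta^{d_v}$ to each such vertex
$v$ with no neighbour in $H$, for a suitable $\beta\in(0,1)$. These weights are
log-concave in the number of neighbours in $H$. This makes the weighted model
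tractable, and also lets us prove that it is accurate.

Section~\ref{ss:history} discusses earlier work and Section~\ref{ss:tools}
states the results that we quote. Section~\ref{s:prelim} contains three lemmas
used by both algorithms. Theorem~\ref{main} is proved in Section~\ref{s:linear}
and Theorem~\ref{main-all} in Section~\ref{s:all}.

\subsection{History and related work}\label{ss:history}

Kannan, Tetali and Vempala~\cite{KTV} conjectured that the switch chain mixes
rapidly for all bipartite degree sequences. For undirected graphs, rapid mixing
was proved for regular sequences by Cooper, Dyer and Greenhill~\cite{CDG}, for
the irregular sequences mentioned above in~\cite{GS}, and for P-stable families
by Erd\H{o}s et al.~\cite{EGMMSS}. In 2026, Fu, Qin and Wang~\cite{FQW} proved
the bipartite conjecture, and OpenAI~\cite{OAIswitch} announced its undirected
form.

Taylor~\cite{taylor} showed that any two connected realisations are linked by
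switches through connected graphs. Gkantsidis, Mihail and Zegura~\cite{GMZ} and
Viger and Latapy~\cite{VL} turned this into practical generators, whose mixing
was assessed experimentally. Horv\'at and Modes~\cite{HM} gave a sequential
importance sampler for connected realisations, without a polynomial bound on
its variance. Rigorous bounds are known for the flip chain, which preserves
connectivity. Feder et al.~\cite{FGMS} treated regular graphs and some
generalisations, and Cooper et al.~\cite{CDGH} improved the bound for regular
graphs. For regular graphs, connectivity is not an exponentially rare event.

Our proofs use several existing ideas. Counting connected graphs through a core
and an attached forest is classical; see Pittel and Wormald~\cite{PW}. The
factors $1-\beta^{d_v}$ and $1-\beta^2$ in~(\ref{Wj}) also occur in the large
deviation rate for components of the configuration model, found by Bhamidi et
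al.~\cite{BBDW}. We need estimates within a polynomial factor, uniformly in the
degrees, and we prove these directly. The coupling in
Lemma~\ref{logconcave} is that of Chen and Gu~\cite{CG}. The passage from rough
counting to sampling is due to Sinclair and Jerrum~\cite{SJ}.

\subsection{Counting tools}\label{ss:tools}

Asymptotics are as $n\to\infty$, and logarithms are natural. We write
$f\preceq g$ or $g\succeq f$ if $f\leq n^{O(1)}g$, and $f\approx g$ if
$f\preceq g\preceq f$. We abbreviate ``fully polynomial randomised
approximation scheme'' to FPRAS. The only recent result on which we rely is the
following.

\begin{theorem}[OpenAI~\cite{OAIpm}; see also Liu and Meng~\cite{LM}]\label{pm}
There is an FPRAS for the number of perfect matchings of an arbitrary graph.
\end{theorem}

By Tutte's construction~\cite{tutte}, Theorem~\ref{pm} gives an FPRAS for the
number of subgraphs with prescribed degrees in any loopless multigraph. By
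self-reducibility it also gives an almost uniform sampler. A subgraph whose
degrees lie in prescribed intervals can be found in polynomial time if one
exists~\cite{LP}.

A \emph{pairing} with degrees $(i_v)$ is a perfect matching on a set of
$a=\sum_v i_v$ points, of which $i_v$ belong to $v$. There are $(a-1)!!$
pairings, with $(-1)!!=1$. Each multigraph arises from at most $\prod_v i_v!$
of them, with equality for simple graphs. McKay~\cite{mckay} proved that if all
$i_v\leq D$ and $D^4=o(a)$, then a random pairing is simple with probability
\begin{equation}\label{mckay}
 \exp\bigl(-\lambda-\lambda^2+O(D^4/a)\bigr),\qquad
 \lambda=\frac{1}{2a}\sum_v i_v(i_v-1).
\end{equation}

Finally, suppose that $k\geq1$ vertices are assigned to $k$ \emph{slots} by a
uniformly random bijection. Each slot has an owner, which becomes the parent of
the vertex assigned to it. If $r$ slots are owned by vertices other than these
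$k$, then the parent map is acyclic with probability $r/k$. This is Cayley's
formula for forests with given degrees~\cite{moon}. When $r=0$ we may apply it
after disregarding the owner of one slot. Hence in all cases
\begin{equation}\label{forest}
 \Pr(\text{the parent map has at most one cycle})\geq 1/k.
\end{equation}

\section{Components and log-concave systems}\label{s:prelim}

We first show that tree components are the only serious obstacle to
connectivity.

\begin{lemma}\label{cyclic}
At most $3m\,N(\dvec)$ realisations of $\dvec$ have no tree component.
\end{lemma}

\begin{proof}
Let $\mathcal G_{c,e}$ be the set of realisations with $c$ components, none a
tree, and $e$ edges which are not bridges. For a component $C$, let $e(C)$ be
the number of its non-bridge edges.

Take $G\in\mathcal G_{c,e}$ with $c\geq2$, and fix a component maximising
$e(C)$. Choose another component $C$, an oriented non-bridge edge $ab$ in $C$,
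and an oriented non-bridge edge $uv$ outside $C$. Replace these edges by $au$
and $bv$. The result $G'$ lies in $\mathcal G_{c-1,e}$. Give this switch weight
$1/e(C)$. Since $e(C)\leq e/2$, the total weight leaving $G$ is at least
$2e(c-1)$.

Given $G'$, there are $2e$ choices for the oriented edge $ua$. Fix a cycle
through it and traverse this cycle from $a$, away from $u$. Let
$f_1,f_2,\ldots$ be the edges met which form a 2-edge cut with $ua$. Then
$bv=f_k$ for some $k$, and $k$ determines the switch. The traversed path from
$a$ to $b$ forms a cycle of $C$ together with $ab$, so $e(C)\geq k$. The total
weight entering $G'$ is therefore at most $2e(1+\log m)$. Thus
\[
 |\mathcal G_{c,e}|\leq\frac{1+\log m}{c-1}\,|\mathcal G_{c-1,e}|,
\]
and the lemma follows by iterating and summing over $c$ and $e$.
\end{proof}

Suppose that $s\geq0$ and that $\dvec$ has a leaf. A \emph{child} of $\dvec$ is
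obtained by deleting the first leaf and subtracting 1 from a degree which is at
least 2, provided that the result has a connected realisation. Children have
the same surplus as $\dvec$, and $N(\dvec)$ is the sum of $N$ over the
children.

\begin{lemma}\label{boost}
Let $s\geq0$. Suppose that a randomised subroutine returns a number
$\widehat N(\dvec')\approx N(\dvec')$, with probability at least $3/4$, for
$\dvec'=\dvec$ and for every descendant $\dvec'$ of $\dvec$. Then we can sample
and count with accuracy $\xi$ using $(n/\xi)^{O(1)}$ steps and subroutine
calls.
\end{lemma}

\begin{proof}
We follow~\cite{SJ}. Consider the tree formed by $\dvec$ and its descendants,
which has depth at most $n$. A terminal node has minimum degree at least 2, so
its realisations have no tree component. By Theorem~\ref{pm} and
Lemma~\ref{cyclic}, we can sample and count accurately at terminal nodes using
rejection. We may assume that the root is not terminal.

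Give the edge above each node $\dvec'$ the weight $\widehat N(\dvec')$, using
accurate estimates at terminal nodes. Weights are computed when first needed
and then stored. Taking medians of repeated calls, we may assume that all are
correct. The total weight below any edge is at most a polynomial multiple of
the weight of that edge. Hence the lazy random walk on the weighted tree has
conductance $\succeq1$, and mixes from the root in polynomial time.

The root and the set of terminal nodes both have stationary probability
$\succeq1$. Conditional on being terminal, a stationary node is distributed in
proportion to its accurate estimate. Sampling at that node and restoring the
leaves gives the required sampler. The ratio of the two stationary
probabilities, multiplied by the total weight of the edges at the root, gives
the count.
\end{proof}

A \emph{log-concave system} consists of a loopless multigraph $\Gamma$ and, for
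each vertex $v$, a log-concave function $f_v:\mathbb Z\to[0,\infty)$ whose
support is an interval. A set $X\subseteq E(\Gamma)$ has weight
$\prod_v f_v(\deg_X v)$. Assume that the total weight is positive, and let
$\mu$ be the law of the degree vector $\deg_X$ when $X$ is chosen in proportion
to its weight. Conditioning some degrees to lie in intervals gives another
log-concave system. Write $z\sim z'$ if $\|z-z'\|_1\leq2$.

\begin{lemma}\label{logconcave}
Every log-concave system has the following properties.
\begin{enumerate}
\item[\emph{(i)}] If $\deg_Xv=k$ and $\deg_Xv=k+1$ both have positive
probability, then the two conditional laws can be coupled so that the degree
vectors differ at just one vertex other than $v$, and there by $1$.
\item[\emph{(ii)}] For every function $F$,
\[
 \operatorname{Var}_\mu F\leq|E(\Gamma)|\sum_{z\sim z'}
 \min\{\mu(z),\mu(z')\}\,\bigl(F(z)-F(z')\bigr)^2 .
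\]
\item[\emph{(iii)}] Suppose that $\Gamma$ has size $n^{O(1)}$, and that $Q$ is
integer-valued with $|Q(z)-Q(z')|\leq h$ whenever $z\sim z'$. If
$\mu(Q\leq0)\geq\frac15$ and $\mu(Q\geq0)\geq\frac15$, then
$\mu(-h<Q\leq0)\succeq1$.
\item[\emph{(iv)}] For rational weights, we can sample approximately from $\mu$
and approximate the total weight in time polynomial in the input size and the
inverse accuracy.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose that all $f_v$ are strictly positive. Let $X'$ be drawn from the
system in which $f_v(c)$ is replaced by $f_v(c+1)$ at one vertex $v$. Writing
$\mathbf e_u$ for a unit vector, we claim that there is a coupling in which
\begin{equation}\label{shift}
 \deg_X-\deg_{X'}-\mathbf e_v=\pm\mathbf e_u\quad\text{for some vertex }u.
\end{equation}
We use induction on the number of edges. If $v$ is isolated, take $X=X'$.
Otherwise $\E\deg_{X'}v\leq\E\deg_Xv$, because $f_v(c+1)/f_v(c)$ is
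non-increasing. So some edge $e=vw$ has $\Pr(e\in X')\leq\Pr(e\in X)$. Couple
the states of $e$ monotonically and delete $e$. If the states agree, the
remaining systems still differ by a shift at $v$. If $e\in X\setminus X'$, then
they agree at $v$ and differ by a shift at $w$, with their roles exchanged. In
both cases induction gives~(\ref{shift}).

General weights are limits, as $\eta\to0$, of the positive log-concave
functions $c\mapsto\max_{c'}f_v(c')\eta^{|c-c'|}$. This approximation commutes
with shifts. Applying~(\ref{shift}) with $f_v$ supported on $\{k+1\}$ and
passing to the limit proves (i).

For (ii), reveal the edges one at a time. Given the past, let $p\in(0,1)$ be
the probability that the next edge is present. The two resulting systems differ
by a shift at each endvertex. Apply~(\ref{shift}) twice before passing to the
limit. This gives a coupling $\pi$ of the two conditional laws of the full
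degree vector which is supported on pairs $z\sim z'$. The contribution of this
edge to $\operatorname{Var}_\mu F$ is at most the expectation over the past of
\[
 p(1-p)\sum_{z\sim z'}\pi(z,z')\bigl(F(z)-F(z')\bigr)^2 .
\]
The expectation of $p(1-p)\pi(z,z')$ is at most $\mu(z)$ and at most $\mu(z')$.
Summing over the edges proves (ii).

Statement (iii) is clear if $\mu(Q=0)\geq\frac1{10}$. Otherwise the indicator
of $Q\leq0$ has variance at least $\frac1{50}$, and we apply (ii) to it.

By (ii), the lazy Metropolis chain on degree vectors with moves $z\sim z'$ has
inverse-polynomial spectral gap. The weight of a degree vector has an FPRAS,
and a starting state can be found, by Section~\ref{ss:tools}. Using stored
estimates in place of the weights changes the gap and the stationary law only
slightly. This gives the sampler in (iv). To estimate the total weight, fix the
degrees one at a time, each to its most frequently sampled value. Then divide
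the weight of the final vector by the product of the estimated conditional
probabilities.
\end{proof}

\section{Degree sequences with linear surplus}\label{s:linear}

Throughout this section $s\geq\eps n$, the number $n$ is large in terms of
$\eps$, and $N=N(\dvec)$. Implicit constants may depend on $\eps$. Our aim is
to compute a number $\widehat N\approx N$.

\subsection{Splitting the vertex set}

\begin{lemma}\label{trees}
There are constants $C,\gamma>0$ with the following property. For any vertex
set $H$, the number of realisations in which at most one tree component is
disjoint from $H$ is
\[
 \preceq N\prod_{v\in H}\bigl(1+Ce^{-2\gamma d_v}+1/n\bigr).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{cyclic} with the tree components held fixed. At the cost of a
factor $3m$, we may restrict to graphs with exactly one component that is not a
tree. Call it the \emph{giant}. It has at least $s+1$ edges outside any
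spanning tree. A tree component disjoint from $H$ can be merged into the giant
by one switch with such an edge, at the cost of a factor $(2m)^2$.

Let $\mathcal G(H)$ be the set of graphs with one giant in which every tree
component meets $H$, so that $|\mathcal G(\emptyset)|=N$. Take $v\in H$ of
degree $d$ and a graph in $\mathcal G(H)\setminus\mathcal G(H-v)$. In this
graph $v$ lies in a tree component. Let $1\leq k\leq\min\{d,\lceil\log
n\rceil\}$, and choose a set $\{y_1,\ldots,y_k\}$ of neighbours of $v$. Then
choose distinct oriented edges $w_1z_1,\ldots,w_kz_k$ outside a fixed spanning
tree of the giant, with the $w_i$ distinct. An edge is unavailable only if it
has been used or both its ends are earlier $w_i$. So there are at least
$s-k^2\geq s/2$ choices at each step.

Replace $vy_i,w_iz_i$ by $vw_i,y_iz_i$ for each $i$. The result is simple and
lies in $\mathcal G(H-v)$. If $k\geq2$, then the edges $vw_i$ are exactly the
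non-bridge edges at $v$. The operation is then determined by its result and the
oriented edge $y_iz_i$ associated with each $w_i$, giving at most $(2m)^k$
possibilities. Put $\rho=1+1/\eps\geq m/s$. We obtain
\[
 \frac{|\mathcal G(H)\setminus\mathcal G(H-v)|}{|\mathcal G(H-v)|}
 \leq\frac{(4\rho)^k}{\binom dk}\leq\Bigl(\frac{4\rho k}{d}\Bigr)^k .
\]
For $k=1$ we must also specify $w_1$, and the bound is $4\rho$. Use $k=1$ if
$d<24\rho$, and $k=\min\{\lfloor d/(12\rho)\rfloor,\lceil\log n\rceil\}$
otherwise. The ratio is then at most $Ce^{-2\gamma d}+1/n$ for suitable
constants, and induction on $|H|$ finishes the proof.
\end{proof}

Let $n_d$ be the number of vertices of degree $d$. From now on, let
\[
 H=\bigl\{v:\ n_{d_v}\leq e^{\gamma d_v}\sqrt{\log n}\,\bigr\},
\]
and let $S$ be the set of all other vertices. For this $H$, the product in
Lemma~\ref{trees} is $\exp(O(\sqrt{\log n}))$. Every vertex of $S$ has degree
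at most $D=\lceil\gamma^{-1}\log n\rceil$, and shares its degree with many
other vertices of $S$. We also fix the parameters
\[
 \ell=(\log n)^{1/10},\qquad \delta=(\log n)^{-4},\qquad A=(\log n)^{40}.
\]

The \emph{defect} of a multigraph is the least number of edges whose deletion
leaves a simple graph. Let $\mathcal M$ be the set of multigraphs with degree
sequence $\dvec$ such that all loops and repeated edges lie inside $S$, the
defect is at most $\ell^3$, and at most one tree component lies inside $S$.

\begin{lemma}\label{defects}
We have $|\mathcal M|\preceq N$.
\end{lemma}

\begin{proof}
Consider a member of $\mathcal M$ with a loop or repeated edge $vv'$, where
$d=d_v\geq d_{v'}$. Choose a vertex $w$ of degree $d$ which meets no loop or
repeated edge, and which is neither equal nor adjacent to $v$ or $v'$. There
are at least $n_d-2\ell^3-2d-2\geq n_d/2$ choices. Since $w$ has $d$ distinct
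neighbours and $v$ has fewer, some neighbour $z$ of $w$ is not adjacent to $v$.
Fix one such $z$, and replace the edges $vv',wz$ by $wv',vz$.

This lowers the defect by 1. It merges the components of $v$ and $w$, if they
differ, and splits no component. The component of $v$ had a cycle, so the new
component is a tree only if that of $w$ was a tree. Hence the result is in
$\mathcal M$.

Given the result and $d$, there are at most $2n_dD^3$ choices for $(v,v',w,z)$.
Give each switch weight $1/n_d$. Double counting shows that the number of
members with defect $k$ is at most $4D^4$ times the number with defect $k-1$.
Since $(4D^4)^{\ell^3}=n^{o(1)}$, the result follows from Lemma~\ref{trees}.
\end{proof}

\subsection{Defining the estimate}

A connected realisation can be taken apart as follows. Its \emph{skeleton}
consists of the edges which meet $H$. For $v\in S$, let $j_v$ be the number of
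skeleton edges at $v$. Repeatedly delete a vertex $v\in S$ which has $j_v=0$
and exactly one remaining neighbour. We call $v$ \emph{pendant}, and the
neighbour its \emph{parent}. What remains of the graph induced on $S$ is the
\emph{core}. Put $i_v=1$ if $v$ is pendant, and otherwise let $i_v$ be the core
degree of $v$. As the graph is not a tree, a core vertex with $j_v=0$ has
$i_v\geq2$. Each $v\in S$ is the parent of $d_v-j_v-i_v$ vertices.

Let $K(j)$ be the number of simple graphs with no edge inside $S$, with degrees
$d_v$ on $H$ and $j_v$ on $S$. A \emph{profile} is a pair $\omega=(j,i)$ of
nonnegative integer vectors indexed by $S$, such that $K(j)>0$ and $1\leq
j_v+i_v\leq d_v$ for all $v\in S$. It need not come from a graph. Its weight is
\[
 w(\omega)=K(j)\prod_{v\in S}\frac{1}{i_v!\,(d_v-j_v-i_v)!}.
\]
Call $v$ pendant in $\omega$ if $(j_v,i_v)=(0,1)$, and let $k$ be the number of
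pendant vertices. With sums over $S$, define
\[
 a=\sum_v i_v-k,\qquad b=\sum_v i_v(i_v-1),\qquad
 Y=\sum_v(d_v-j_v-i_v),\qquad Q=Y-k .
\]
The following quantities depend only on $j$:
\[
 r_v=d_v-j_v,\qquad M=\tfrac12\sum_v r_v,\qquad
 U=\{v\in S: j_v=0\},\qquad \sigma=M-|U|.
\]
Here $M$ is an integer, and it counts the edges inside $S$. Directly from the
definitions,
\begin{equation}\label{QT}
 2M=a+k+Y,\qquad Q=2\sigma-T,\quad\text{where }
 T=\sum_{v\in S\setminus U}i_v+\sum_{v\in U}\max\{i_v-2,0\}.
\end{equation}
Note that $0\leq T\leq a$ and $b\leq a+DT$.

The profile of a connected realisation has $Q=0$. By choosing the skeleton, the
core and the parents, we see that the number of connected realisations with
such a profile $\omega$ is at most
\begin{equation}\label{profilecount}
 w(\omega)\,(a-1)!!\,k!\,\psi(\omega).
\end{equation}
Here $\psi(\omega)$ is the probability that a random pairing is simple, when
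its degrees are the values $i_v$ at the non-pendant vertices.

Our estimate has two parameters, an integer $0\leq M_0\leq m$ and a real number
$0<\kappa<1$. Put
\[
 y=\sqrt{2M_0+1},\qquad x=y\sqrt\kappa,\qquad q=\frac{y^2-x^2}{2x},\qquad
 \beta=\frac{q}{x+q}=\frac{1-\kappa}{1+\kappa},
\]
and define
\[
 W=e^{-y^2/2}\sum_\omega w(\omega)\,x^{a+k}q^{Y}.
\]
Let $\nu$ be the law on profiles which is proportional to the terms of this
sum. Given $j$, the variables $i_v$ are independent under $\nu$. They are
binomial with parameters $r_v$ and $1-\beta$, conditioned to be positive when
$v\in U$. Since $(x+q)^2=y^2/(1-\beta^2)$, the contribution of $j$ to $W$ is
\begin{equation}\label{Wj}
 W_j=\frac{K(j)\,y^{2M}e^{-y^2/2}}{\prod_v r_v!}\cdot
 \frac{\prod_{v\in U}(1-\beta^{d_v})}{(1-\beta^2)^M}.
\end{equation}

The law $\nu$ is a limit of log-concave systems. Take all edges of the complete
graph which meet $H$, and join each $v\in S$ to a new vertex $v^\circ$ by $P$
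parallel edges. Require degree $d_u$ at each $u\in H$, and let
\[
 f_v(c)=\frac{q^{d_v-c}}{(d_v-c)!}\,\mathbf 1(1\leq c\leq d_v),\qquad
 f_{v^\circ}(c)=(x/P)^c\,\mathbf 1(c\geq0).
\]
The degrees of $v$ and $v^\circ$ represent $j_v+i_v$ and $i_v$. Since
$\binom Pi(x/P)^i=(1+O(D^2/P))\,x^i/i!$, the weights of this system agree with
the terms of $e^{y^2/2}W$ up to a factor $1+O(nD^2/P)$. Letting $P\to\infty$
shows that Lemma~\ref{logconcave}(i) holds for $\nu$. Taking $P=n^5$ lets us
use parts (iii) and (iv), where $Q$ satisfies (iii) with $h=4$. The same is
true after restricting some of the $i_v$ to intervals.

Say that $\kappa$ is \emph{balanced} for $M_0$ if $\nu(Q\leq0)\geq\frac13$ and
$\nu(Q\geq0)\geq\frac13$. Finally, put
\[
 b_0=\E_\nu b,\qquad \lambda_0=\min\Bigl\{\frac{b_0}{2x^2},\,D\Bigr\},\qquad
 \psi_0=\exp(-\lambda_0-\lambda_0^2).
\]
The estimate will be $W$ when $b_0$ is small and $W\psi_0$ when $b_0$ is large.

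\subsection{Analysing the estimate}

We begin with an upper bound for a fixed vector $j$. Write $b_j=\E_\nu[b\mid
j]$.

\begin{lemma}\label{upper}
Fix $j$ with $M=M_0$, and fix $a$. Let $\Sigma$ be the sum of
$w(\omega)(a-1)!!\,k!$ over the profiles with these values and with $Q=0$. Then
$\Sigma\preceq W_j$, for every $\kappa$.

Now let $M_0\geq1$, and put $p=a/(2M)$ and $B=pb_j/\kappa$. The part of
$\Sigma$ with $b\leq(1-\delta)B$ is $\preceq W_j\exp(-\delta^2B/(2D^2))$.
\end{lemma}

\begin{proof}
The case $M=0$ is immediate. If $\Sigma>0$, then~(\ref{QT}) gives $\sigma\geq0$
and $Y=k=(1-p)M$. Suppose that $0<p<1$, and define
\[
 \hat q=\tfrac12(1+\beta)(1-p),\qquad \hat x=1-\hat q,\qquad
 \theta=\frac{(\kappa+p)^2}{4\kappa p}\geq1,\qquad \hat z=\theta(1-\beta).
\]
These numbers satisfy
\begin{equation}\label{hat}
 \hat x^2=\theta(1-\beta^2)p,\qquad 2\hat q\hat z=\theta(1-\beta^2)(1-p).
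\end{equation}

Give the value $i$ at a vertex $v$ the weight $\binom{r_v}{i}\hat x^i\hat
q^{\,r_v-i}$, with two exceptions when $v\in U$. There the value $0$ has weight
$0$, and the value $1$ has weight $d_v\hat z\hat q^{\,d_v-1}$. The total weight
at $v\notin U$ is 1. At a vertex of $U$ with degree $d$ it is
\[
 P_d=1-\hat q^{\,d}+d\,\hat q^{\,d-1}(\hat z-\hat x).
\]
We claim that $P_d\leq\theta(1-\beta^d)$. By~(\ref{hat}), equality holds for
$d=0,1,2$. Now $(P_{d+1}-P_d)/\hat q^{\,d}$ is an affine function of $d$. It
agrees at $d=0$ and $d=1$ with the convex function $\theta(1-\beta)(\beta/\hat
q)^d$, so it is at most that function for $d\geq1$. Summing the differences
proves the claim.

Each profile in $\Sigma$ receives product weight $\hat x^a(\hat q\hat
z)^k\prod_v\binom{r_v}{i_v}$. Therefore
\[
 \Sigma\leq\frac{K(j)}{\prod_v r_v!}\cdot
 \frac{(a-1)!!\,k!}{\hat x^a(\hat q\hat z)^k}\cdot
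 \theta^{|U|}\prod_{v\in U}(1-\beta^{d_v}).
\]
By~(\ref{hat}) and Stirling's formula, the middle factor is $\preceq
(2M/e)^M\bigl(\theta(1-\beta^2)\bigr)^{-M}$. Also $(2M/e)^M\approx
y^{2M}e^{-y^2/2}$, because $M=M_0$. Hence $\Sigma\preceq
W_j\theta^{-\sigma}\leq W_j$.

If we sum only over profiles in some event, this bound is multiplied by the
probability of the event under the normalised product weights. Under those
weights the $i_v$ are independent. The mean of $i_v(i_v-1)$ is $r_v(r_v-1)\hat
x^2$, divided by $P_{d_v}$ if $v\in U$. Since $\hat
x^2/\theta=(1-\beta)^2p/\kappa$ and $\theta\geq1$, the claim shows that $b$ has
mean at least $B$. Chernoff's bound for variables in $[0,D^2]$ gives the second
statement.

When $p\in\{0,1\}$, define the auxiliary numbers using $p'\in(0,1)$ and let
$p'\to p$.
\end{proof}

For a lower bound we cannot insist on $Q=0$, so we also use nearby profiles.
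Suppose that $-3\leq Q\leq0$. Declare the first $|Q|$ pendant vertices to be
core vertices of degree 1. The core degrees then sum to $a'=a+|Q|$, which is
even by~(\ref{QT}). Let $\psi'(\omega)$ be the probability that a random
pairing with these degrees has defect at most $\ell^3-1$.

\begin{lemma}\label{lower}
We have
\[
 W\sum_{\omega:\,-3\leq Q\leq0}\nu(\omega)\,\psi'(\omega)\,
 \exp\bigl(\tfrac12(\sqrt{a'}-x)^2\bigr)\preceq N.
\]
\end{lemma}

\begin{proof}
Given such a profile, choose a skeleton and a pairing of defect at most
$\ell^3-1$. Give each $v\in S$ exactly $d_v-j_v-i_v$ slots. There are $Y$ slots
and $Y$ remaining pendant vertices. Choose a bijection between them whose
parent map has at most one cycle, and join each pendant vertex to its parent.

The resulting multigraph is in $\mathcal M$. Indeed, the cycle adds at most 1
to the defect, and each tree component inside $S$ contains at least two of the
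at most three new core vertices. By~(\ref{forest}), the number of distinct
triples consisting of a skeleton, a core multigraph and a parent map is
$\succeq w(\omega)(a'-1)!!\,Y!\,\psi'(\omega)$.

Given the multigraph, the new core vertices, and the cycle with its direction,
we recover the profile and the triple by deleting leaves. So each member of
$\mathcal M$ arises $n^{O(1)}$ times. Lemma~\ref{defects} gives
\[
 \sum_{\omega:\,-3\leq Q\leq0}w(\omega)\,(a'-1)!!\,Y!\,\psi'(\omega)\preceq N.
\]
Since $y^2/2=x^2/2+xq$, we have $W\nu(\omega)=w(\omega)\cdot
x^{a'}e^{-x^2/2}\cdot(xq)^Ye^{-xq}$. The last factor is at most $Y!$. Using
$u\log(u/t)-u+t\geq(\sqrt u-\sqrt t)^2$, the middle factor is at most
\[
 (a'/e)^{a'/2}\exp\bigl(-\tfrac12(\sqrt{a'}-x)^2\bigr)
 \leq(a'-1)!!\,\exp\bigl(-\tfrac12(\sqrt{a'}-x)^2\bigr).
\]
The lemma follows.
\end{proof}

To control the probability that the core is simple, we show that $b$ is
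concentrated.

\begin{lemma}\label{conc}
We have $\nu(|b-b_0|\geq\delta b_0)\leq2\exp(-\Omega(\delta^2b_0/D^4))$.
\end{lemma}

\begin{proof}
Go through the vertices of $S$. At $v$, reveal whether $i_v\leq1$, and if not,
reveal $i_v$. The answers determine $b$, and each restricts $i_v$ to an
interval. Given the past, the possible values of $i_v$ form an interval, since
a value of at least 2 can always be lowered by 1. By
Lemma~\ref{logconcave}(i), the conditional means of $b$ for consecutive values
differ by at most $4D$. So all of these means lie in an interval of length
$R=4D^2$.

Let $\Delta$ be the increment of the Doob martingale of $b$ at $v$. Let $I$ be
the indicator of $i_v\geq2$, and let $p$ be its mean given the past. Then
$|\Delta|\leq R$ always, and $|\Delta|\leq pR$ when $I=0$. Thus
$\E\Delta^2\leq2pR^2$. For $|t|R\leq\frac14$ it follows that
\[
 \E\,e^{t\Delta-8t^2R^2I}\leq
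 1+2pt^2R^2-pe^{-1/4}\bigl(1-e^{-8t^2R^2}\bigr)\leq1 .
\]
The sum of the indicators is at most $b$, so
$\E_\nu\exp\bigl(t(b-b_0)-8t^2R^2b\bigr)\leq1$. Take $t=\pm\eta/(8R^2)$ with
$\eta=\delta/3$. By Markov's inequality, $|b-b_0|\geq\eta(b+b_0)$ has
probability at most $2\exp(-\eta^2b_0/(8R^2))$. This event contains the event
in the statement.
\end{proof}

We can now prove that the estimate is accurate. Call $M_0$ \emph{heavy} if at
least $N/(m+1)$ connected realisations have exactly $M_0$ edges inside $S$.
Some value is always heavy.

\begin{lemma}\label{critical}
Suppose that $\kappa$ is balanced for $M_0$.
\begin{enumerate}
\item[\emph{(i)}] If $b_0\leq2A$ then $W\preceq N$, and $W\approx N$ when $M_0$
is heavy.
\item[\emph{(ii)}] If $b_0\geq A/2$ then $W\psi_0\preceq N$, and
$W\psi_0\approx N$ when $M_0$ is heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(\ref{profilecount}) and Lemma~\ref{upper}, we have $N\preceq W$ whenever
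$M_0$ is heavy. The remaining three inequalities are proved in turn.

\medskip
\noindent{\bf Step 1: $W\preceq N$ when $b_0\leq2A$.}\
Call a profile \emph{tame} if $i_v\leq3$ for all $v\in S$ with $d_v\geq\ell$.
We first show that most profiles are tame. By Markov's inequality, $b\leq200A$
with probability at least $0.99$.

Regard $\nu$ as a law on pairs consisting of a skeleton and a vector $i$. Think
of $v\in S$ as holding $d_v$ units, namely $j_v$ skeleton edges, $i_v$ marks
and $d_v-j_v-i_v$ slots. Suppose that $b\leq200A$ and that some $v$ of degree
$d\geq\ell$ has $i_v\geq4$. At least $n_d-100A\geq n_d/2$ vertices $u$ of
degree $d$ have $i_u\leq1$. Such a vertex has at least $d-1$ units which are
not marks, while $v$ has at most $d-4$ skeleton edges. So two units of $u$ are
slots or edges to non-neighbours of $v$. Move these two units to $v$, and move
two marks from $v$ to $u$.

This preserves $\sum_v i_v$, $Y$ and the degrees in $H$, and changes the weight
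by a factor of at most $D^{O(1)}$. Afterwards at most $100A+1$ vertices have
two or more marks, and $u$ and $v$ are among them. So the operation can be
reversed in at most $A^2D^{O(1)}$ ways. It follows that
\[
 \nu(\text{not tame})\leq0.01+\sum_{\ell\leq d\leq D}
 \frac{A^2D^{O(1)}}{e^{\gamma d}}\leq\frac1{20}.
\]

Conditioned on tameness, both $Q\leq0$ and $Q\geq0$ have probability at least
$\frac14$. Apply Lemma~\ref{logconcave}(iii) to the conditioned system. It
shows that the tame profiles with $-3\leq Q\leq0$ have $\nu$-probability
$\succeq1$. In a tame profile every $i_v$ is at most $\ell$. The expected
number of loops and pairs of parallel edges in the random pairing is then
$O(\ell^2)$, so $\psi'\geq\frac12$. Lemma~\ref{lower} gives $W\preceq N$.

\medskip
\noindent{\bf Step 2: $W\psi_0\preceq N$ when $b_0\geq A/2$.}\
By Lemmas~\ref{logconcave}(iii) and~\ref{conc}, the profiles with $-3\leq
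Q\leq0$ and $|b-b_0|\leq\delta b_0$ have probability $\succeq1$. Each has
$a'\geq b/D\geq A/(4D)$. So~(\ref{mckay}) gives
$\psi'\geq\exp(-\lambda-\lambda^2-1)$, where $\lambda=b/(2a')\leq D$.

If $|\sqrt{a'}-x|\leq\delta x$, then $\lambda\leq(1+4\delta)\lambda_0$. Since
$\delta D^2=o(1)$, this gives $\psi'=\Omega(\psi_0)$. Otherwise
$\frac12(\sqrt{a'}-x)^2\geq\delta^2a'/8\geq2D^2+1$, and the exponential factor
in Lemma~\ref{lower} is at least $1/\psi'$. In both cases the profile
contributes $\Omega(\nu(\omega)\psi_0)$ to the sum in that lemma. Hence
$W\psi_0\preceq N$.

\medskip
\noindent{\bf Step 3: $N\preceq W\psi_0$ when $b_0\geq A/2$ and $M_0$ is
heavy.}\
We already know that $N\preceq W$, so we may assume that $\lambda_0>2$. In
particular $b_0>4x^2$. We bound the sum of~(\ref{profilecount}) over the
profiles with $M=M_0$ and $Q=0$, which we divide into four classes. Each
profile belongs to the first class that applies. Since
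$\psi_0\geq e^{-2D^2}$, a contribution which is $\preceq W\exp(-\log^5n)$ is
acceptable.

\smallskip
\emph{Class 1: $b_j<(1-2\delta)b_0$.}
Given such a $j$, Markov's inequality shows that $b\leq(1-\delta)b_0$ with
conditional probability at least $\delta$. By Lemma~\ref{conc}, these vectors
$j$ have total $\nu$-probability at most $\exp(-\log^5n)$. Their contribution
is acceptable by Lemma~\ref{upper}.

\smallskip
\emph{Class 2: $a<\sqrt A$.}
Here $\sigma<\sqrt A$, by~(\ref{QT}). We show that a slightly smaller $\kappa$
makes $W_j$ much smaller. Let $X=\sum_{v\in U}d_v\beta^{d_v}/(1-\beta^{d_v})$.
Then
\[
 \E_\nu[Y\mid j]=2M\beta-(1-\beta)X,\qquad \E_\nu[k\mid j]=(1-\beta)X/\beta.
\]
Together with~(\ref{QT}) and~(\ref{Wj}), these formulae give
\begin{equation}\label{deriv}
 \frac{\partial\log W_j}{\partial\log\kappa}=-\tfrac12\E_\nu[Q\mid j]
 =\tfrac12\E_\nu[T\mid j]-\sigma,\qquad
 \E_\nu[a\mid j]=\kappa\bigl(2M+\E_\nu[Q\mid j]\bigr).
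\end{equation}
Since $Q\leq2\sigma\leq2M$, we have $\E_\nu[a\mid j]\leq2x^2<b_0/2$. As $b\leq
a+DT$ and $b_j\geq(1-2\delta)b_0$, it follows that $\E_\nu[T\mid j]\geq
b_0/(3D)\geq A/(6D)$.

Now decrease $\log\kappa$ continuously by $1/(4D)$. Then $\beta$ increases, and
$1-\beta=2\kappa/(1+\kappa)$ falls by a factor of at most $e^{1/(4D)}$. So,
given $j$, each value of each $i_v$ keeps at least $\frac34$ of its
probability. As $T$ is a sum of nonnegative functions of the individual $i_v$,
its conditional mean stays above $A/(8D)$. By~(\ref{deriv}), $\log W_j$ falls
by more than $\log^5n$. Applying Lemma~\ref{upper} with the new value of
$\kappa$ shows that this class is acceptable.

\smallskip
\emph{Class 3: $b<2a(1-4\delta)\lambda_0$.}
Since $2M\kappa\leq x^2$, the number $B$ in Lemma~\ref{upper} satisfies
\[
 B\geq ab_j/x^2\geq2a(1-2\delta)\lambda_0\geq\sqrt A .
\]
Hence $b\leq(1-\delta)B$ in this class, and the second part of that lemma shows
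that the class is acceptable.

\smallskip
\emph{Class 4: all other profiles.}
These have $a\geq\sqrt A$ and $b/(2a)\geq(1-4\delta)\lambda_0$. So
$\psi(\omega)=O(\psi_0)$ by~(\ref{mckay}), and their contribution is $\preceq
W\psi_0$ by Lemma~\ref{upper}.

\smallskip
Adding the four classes gives $N\preceq W\psi_0$, because $M_0$ is heavy.
\end{proof}

It remains to find suitable parameters.

\begin{proof}[Proof of Theorem~\ref{main}]
For each $M_0$, consider the values of $\kappa$ given by
\[
 \frac{\kappa}{1-\kappa}=(1+n^{-3})^u,\qquad u\in\mathbb Z,\quad |u|\leq n^8 .
\]
Between consecutive values, all $\nu$-probabilities change by a factor
$1+o(1)$. Apart from the powers of $\kappa$ and $1-\kappa$, all weights lie
between $e^{-n^3}$ and $e^{n^3}$. So at the largest value of $\kappa$, the law
$\nu$ is concentrated on profiles with $Y=0$, which have $Q\leq0$. At the
smallest value it is concentrated on profiles which minimise $a+k-Y=a-Q$.

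Take $j$ from a connected realisation, so that $\sigma\geq0$. Setting $i_v=1$
on $U$ and $i_v=0$ elsewhere gives a profile with $a-Q=-2\sigma\leq0$. Hence
all the minimisers have $Q\geq0$. It follows that at some value of $\kappa$ in
our list, both $Q\leq0$ and $Q\geq0$ have probability at least $\frac12-o(1)$.

Use Lemma~\ref{logconcave}(iv), with sufficiently accurate rational weights, to
estimate these two probabilities for every pair $(M_0,\kappa)$. Keep the pairs
for which both estimates exceed $0.4$. With high probability all kept pairs are
balanced, and a pair is kept for every $M_0$.

For each kept pair, estimate $W$ within a constant factor and $b_0$ within an
additive error of 1. Record $W$ if the estimate of $b_0$ is at most $A$.
Otherwise record $W\psi_0$, which we then know within a constant factor. By
Lemma~\ref{critical}, the largest recorded number $\widehat N$ satisfies
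$\widehat N\approx N$.

Every descendant of $\dvec$ has the same surplus and fewer vertices, so it also
satisfies the hypothesis of the theorem. Instances of bounded size are solved
by exhaustive search. Lemma~\ref{boost} completes the proof.
\end{proof}

\section{Arbitrary degree sequences}\label{s:all}

If $s=-1$, the connected realisations are trees, and Pr\"ufer codes solve both
problems exactly. So assume that $s\geq0$, and order the vertices so that
$d_1\geq\cdots\geq d_n$. When $s=o(n)$, Lemma~\ref{trees} no longer tells us
which vertices to set aside. We instead try every initial segment, and
enumerate the degree counts of the remaining vertices in the 2-core.

\subsection{Defining the estimate}

A \emph{candidate core} is a simple graph on a nonempty set $C$ of $t$
vertices, with $t+s$ edges and degrees $2\leq c_v\leq d_v$. Its weight is
\[
 (n-t)!\,\prod_{v\in C}\frac1{(d_v-c_v)!}\,\prod_{v\notin C}\frac1{(d_v-1)!}.
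\]
Let $Z$ be the total weight of all candidate cores.

\begin{lemma}\label{cores}
We have $Z\approx N(\dvec)$.
\end{lemma}

\begin{proof}
Give each $v\in C$ exactly $d_v-c_v$ slots, and each $v\notin C$ exactly
$d_v-1$ slots. There are $n-t$ slots in total. The weight of the candidate is
the number of parent maps obtained by assigning the vertices outside $C$ to
these slots. Every connected realisation arises from its 2-core and such a map,
so $N(\dvec)\leq Z$.

By~(\ref{forest}), at least a $1/n$ fraction of the maps have at most one
cycle. Each of these gives a multigraph with no tree component. If the cycle is
a loop or a double edge, switch one of its edges with an edge of the candidate
core. This gives a simple graph with no tree component. Each simple graph
arises $n^{O(1)}$ times, so $Z\preceq N(\dvec)$ by Lemma~\ref{cyclic}.
\end{proof}

Put $L=\lceil4\log_2n\rceil+2$. For $0\leq h\leq n$, let $Z_h$ be the total
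weight of the candidates which contain the vertices $1,\ldots,h$, and in which
all other vertices have degree at most $L$. Our estimate is $\sum_hZ_h$.

\subsection{Analysing the estimate}

\begin{lemma}\label{threshold}
We have $Z/2\leq\sum_hZ_h\leq(n+1)Z$.
\end{lemma}

\begin{proof}
The upper bound is clear. Call a candidate \emph{bad} if there are vertices
$u<v$ with $u\notin C$, $v\in C$ and $c_v>L$. A candidate which is not bad
contributes to $Z_h$, where $h$ is its last vertex of degree greater than $L$,
or $h=0$ if there is none.

Given a bad candidate and such a pair, write $c=c_v$. Choose a nonempty proper
subset of the edges at $v$, say of size $k$. Move these edges to $u$, and add
the edge $uv$. Since $d_u\geq d_v$, the result is a candidate with one more
vertex. In terms of falling factorials, the weight is multiplied by
\[
 \frac1{n-t}\cdot\frac{(d_u-1)_k\,(d_v-1)_{c-k}}{(d_v-1)_{c-1}}\geq\frac1n .
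\]
There are at least $2^L$ choices of subset, and the result together with
$(u,v)$ determines the operation. Hence the bad candidates have total weight at
most $n^32^{-L}Z\leq Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-all}]
By Lemmas~\ref{boost}, \ref{cores} and~\ref{threshold}, it suffices to estimate
each $Z_h$ within a constant factor. Classify the candidates in $Z_h$ by the
numbers $t_2,\ldots,t_L$, where $t_c$ counts the vertices $v>h$ of degree $c$
in the candidate. These numbers satisfy $\sum_c(c-2)t_c\leq2s$. By the standard
bound on the number of integer partitions, there are at most
\[
 (n+1)\min\bigl\{(n+1)^L,\ e^{O(\sqrt{s+1})}\bigr\}
\]
classes.

The number of graphs with given degrees does not depend on which vertex has
which degree. So the weight of a class is $(n-t)!\,\alpha\zeta$, where
$t=h+\sum_ct_c$ and the factors $\alpha$ and $\zeta$ are as follows.

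The factor $\alpha$ sums the weights of the vertices $v>h$ over all ways of
giving degree $c$ to $t_c$ of them, for each $c$, and omitting the rest. It can
be computed exactly by dynamic programming over the vertices, with the partial
counts as states. This takes time polynomial in $n$ and the bound above.

The factor $\zeta$ is the total weight of the edge sets of size $t+s$ in a
log-concave system on the complete graph $K_t$. In this system $t-h$ vertices
have fixed degrees, of which $t_c$ equal $c$. The other vertices are
$1,\ldots,h$, with $f_v(c)=\mathbf1(2\leq c\leq d_v)/(d_v-c)!$.

To estimate $\zeta$, multiply each $f_v(c)$ by $z^c$, where $z=(1+n^{-3})^u$
and $|u|\leq n^8$. Let $Q=|X|-t-s$, which changes by at most 1 between degree
vectors at distance at most 2. Suppose that $\zeta>0$. Then $Q\leq0$ with
probability $1-o(1)$ at the smallest $z$, and $Q\geq0$ with probability
$1-o(1)$ at the largest. As in the proof of Theorem~\ref{main}, sampling finds
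a value of $z$ at which both events have probability at least $\frac13$. There
$\Pr(Q=0)\succeq1$, by Lemma~\ref{logconcave}(iii).

By Lemma~\ref{logconcave}(iv) we can estimate this probability and the total
weight of the system in polynomial time. Their product is $z^{2(t+s)}\zeta$. If
$\zeta=0$, no sample has $Q=0$, and we report zero. Repeating each estimate
makes all of them correct with high probability, and summing over the classes
gives the stated running time.
\end{proof}

\end{document}
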